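\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Free boundary $q$-Whittaker sums, Weyl modules, and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Wheeler proved that a bounded sum of skew $q$-Whittaker polynomials, which gives the law of the shifted first row in the free boundary $q$-Whittaker measure, is symmetric in $(q,t)$ and in four boundary parameters. We show that this sum is the character of a global Weyl module for $\mathfrak{so}_{2r}\otimes\C[u,v]$. Its symmetries therefore come from an action of $GL_2\times\mathrm{Spin}_{2r}$, and it is Schur positive, hence unimodal, in $(q,t)$. We also extend the symmetry to Macdonald polynomials, with any number of parameters at each boundary, and show that in this family positivity holds only at the $q$-Whittaker point. The proofs use an integral over the orthogonal group and the invariant theory of commuting symmetric matrices.
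\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Measures on partitions built from $q$-Whittaker polynomials govern several positive temperature models in the Kardar--Parisi--Zhang class \cite{BC14,BBC20}. Imamura, Mucciconi, and Sasamoto \cite{IMS} showed that the first row of the half-space $q$-Whittaker measure has, after an independent shift, the same law as the first row of the free boundary Schur measure of \cite{BBNV}. He and Wheeler \cite{HW25}, following their treatment of the periodic case in \cite{HW23}, placed both measures in one family, which depends on the parameter $q$ of the polynomials and on a fugacity $t$. Their main theorem says that the unnormalized distribution function $Z_n$ of the shifted first row is symmetric in $q$ and $t$, and also in four boundary parameters. They further showed that $Z_n$ is, up to a monomial, invariant under a Weyl group of type $D$.

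The proof in \cite{HW25} is a residue computation. In \cite[Section 1.3]{HW25} the authors ask whether an algebraic structure is responsible for the symmetries, and whether other families of symmetric functions have them. They also note that their boundary weights do not carry over to Macdonald polynomials \cite[Remark 2.2]{HW25}.

In this paper we answer both questions. Our first result identifies $Z_n$ with the character of a global Weyl module for an orthogonal current algebra in two variables. The parameters $q$ and $t$ record the degrees in these two variables. All the symmetries found in \cite{HW25} belong to the Weyl group of a reductive group that acts on the module, and the action of the whole group gives positivity and unimodality.

Weyl modules in several variables were introduced by Feigin and Loktev \cite{FL}, after the one-variable work of Chari and Pressley \cite{CP}. In one variable their characters are known to be $q$-Whittaker functions, see e.g. \cite{CI}. Feigin and Loktev described the modules attached to multiples of the first fundamental weight in type $A$, and conjectured a realization of global Weyl modules inside tensor products. We prove that conjecture for the modules that arise here. We are not aware of an earlier character formula for them.

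Our second result extends the symmetry to Macdonald polynomials. Macdonald processes with two free boundaries, for four particular boundary weights, have been studied by Li and Shi, see \cite{Li}. We allow any number of parameters at each boundary, and we need to supply a bounded version of the weight. The main tool is an integral over the orthogonal group, which in the Schur case is due to Baik and Rains \cite{BR}. The lemma behind it is a form of the vanishing integrals of Rains and Vazirani \cite{RV} and Venkateswaran \cite{V}, and we give a short direct proof of it.

\subsection{Main results}

\subsubsection{The sum $Z_n$}
Let $h_m(s;q)=\sum_{k=0}^m\binom mk_q s^k$ be the Rogers--Szeg\H{o} polynomial. For a partition $\nu$ with $m_i$ parts equal to $i$, put
\[
h_\nu(a,b;q)=\prod_{i\geq1}a^{m_{2i-1}}h_{m_{2i-1}}(b/a;q)\,h_{m_{2i}}(ab;q).
\]
For $n\geq0$ and $x=(x_1,\dots,x_N)$, the sum studied in \cite{HW25} is
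\begin{equation}\label{eq:Z}
Z_n=\sum_{\mu\subseteq\lambda:\ \lambda_1\leq n}
\frac{h_{n-\lambda_1}(ab;q)\,h_{\lambda'}(a,b;q)}{(q;q)_{n-\lambda_1}\prod_{i\geq1}(q;q)_{\lambda_i-\lambda_{i+1}}}\,
P_{\lambda/\mu}(x;q,0)\,t^{|\mu|/2}h_{\mu'}(c/\sqrt t,d/\sqrt t;q).
\end{equation}
We treat all such sums as formal power series.

\subsubsection{Weyl modules}
Let $r\geq4$ and $\g=\mathfrak{so}_{2r}=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. The simple roots are $\epsilon_1-\epsilon_2,\dots,\epsilon_{r-1}-\epsilon_r,\epsilon_{r-1}+\epsilon_r$, and $\mathsf f_1,\dots,\mathsf f_r\in\mathfrak n^-$ are the corresponding Chevalley generators. Let $\varpi=\frac12(\epsilon_1+\dots+\epsilon_r)$ and $R=\C[u,v]$. The \emph{global Weyl module} $W_n$ of highest weight $n\varpi$ \cite{FL,CFK} is the $\g\otimes R$-module with one generator $w$ and relations
\begin{equation}\label{eq:weyl}
(\mathfrak n^+\otimes R)w=0,\qquad hw=n\varpi(h)w\quad(h\in\mathfrak h),\qquad
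\mathsf f_1w=\dots=\mathsf f_{r-1}w=\mathsf f_r^{\,n+1}w=0.
\end{equation}
It is graded by the degrees in $u$ and $v$. In its character $\ch W_n$, a vector of bidegree $(i,j)$ and weight $\sum_k\nu_k\epsilon_k$ contributes $q^it^jz_1^{-\nu_1}\cdots z_r^{-\nu_r}$. With the same convention, $\chi_\nu(z)$ is the character of the irreducible $\g$-module $L(\nu)$ of highest weight $\nu$.

We will also use an elementary model. Let $\Lambda$ be the exterior algebra on generators $\theta_{\alpha i}$, where $1\leq\alpha\leq n$ and $1\leq i\leq r$. Let $\cA_n$ be the subalgebra of $\C[u_1,v_1,\dots,u_n,v_n]\otimes\Lambda$ generated by
\begin{equation}\label{eq:powersums}
\sum_{\alpha=1}^nu_\alpha^kv_\alpha^l
\qquad\text{and}\qquad
\sum_{\alpha=1}^nu_\alpha^kv_\alpha^l\,\theta_{\alpha i}\theta_{\alpha j}
\qquad(k,l\geq0,\ 1\leq i<j\leq r).
\end{equation}
In its Hilbert series, $u_\alpha$, $v_\alpha$ and $\theta_{\alpha i}$ have weights $q$, $t$ and $z_i$.

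\subsubsection{Results on $q$-Whittaker sums}

\begin{thm}\label{thm:main}
Let $n,N\geq0$, put $r=N+4$, and let $z=(x_1,\dots,x_N,a,b,c,d)$. Then
\[
Z_n=(z_1\cdots z_r)^{n/2}\ch W_n=\Hilb\cA_n .
\]
Moreover, the homomorphism $W_n\to(L(\varpi)\otimes R)^{\otimes n}$ that sends $w$ to the product of the highest weight vectors is injective, and its image is identified with $\cA_n$.
\end{thm}

The symmetry in $(q,t)$ of \cite[Theorem 1.1]{HW25} is the exchange of $u$ and $v$, and the symmetry in $(a,b,c,d)$ comes from the Weyl group of $\g$. The last assertion is \cite[Conjecture 1]{FL} for the algebra $\C[u,v]$ and the weights $n\varpi$.

\begin{cor}\label{cor:pos}
Keep the notation of Theorem \ref{thm:main}.
\begin{enumerate}
\item There are integers $m_{\kappa,\nu}\geq0$, indexed by partitions $\kappa$ with at most two parts and by dominant weights $\nu$, such that
\[
Z_n=(z_1\cdots z_r)^{n/2}\sum_{\kappa,\nu}m_{\kappa,\nu}\,s_\kappa(q,t)\,\chi_\nu(z).
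\]
\item Each of $Z_n$, $Z_{n+1}-Z_n$ and $Z_mZ_n-Z_{m+n}$ is a nonnegative integer combination of products of Schur polynomials $s_\kappa(q,t)s_\rho(z)$. In particular, in each of them, for a fixed monomial in $z$ and a fixed $k$, the coefficients of $q^k,q^{k-1}t,\dots,t^k$ form a symmetric and unimodal sequence.
\item The series $(q;q)_n(t;t)_nZ_n$ is a polynomial.
\end{enumerate}
\end{cor}

\begin{rmk}
The symmetries proved in \cite{HW25} give an expansion as in (1) with no information on signs. The differences $Z_{n+1}-Z_n$ are the unnormalized point masses of the shifted first row, see \cite[Remark 1.3]{HW25}.
\end{rmk}

\begin{ex}\label{ex:n2}
For $n=1$ we have $W_1=L(\varpi)\otimes R$, so $(1-q)(1-t)Z_1$ is the sum of the elementary symmetric polynomials of even degree in $z$. For $n=2$ the expansion is
\[
Z_2=\frac{z_1\cdots z_r}{(1-q)(1-t)}\sum_{0\leq2k\leq r}\chi_{(1^{r-2k},0^{2k})}(z)\sum_{j\geq0}s_{(k+2j)}(q,t),
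\]
as explained in Remark \ref{rmk:mult}.
\end{ex}

\subsubsection{Results on Macdonald sums}
Since $t$ denotes the fugacity, we call the second Macdonald parameter $p$. Thus
\[
b_\lambda(q,p)=\prod_{\square\in\lambda}
\frac{1-q^{\mathrm{arm}(\square)}p^{\mathrm{leg}(\square)+1}}{1-q^{\mathrm{arm}(\square)+1}p^{\mathrm{leg}(\square)}}.
\]
We write $b^{\rm el}_\lambda$ and $b_\lambda^{\rm ol}$ for the parts of this product over the boxes with even and with odd leg length. For a finite alphabet $A$, define $h_\nu(A;p,q)$ by the expansion
\begin{equation}\label{eq:hdef}
L_A(y):=\prod_{a\in A}\prod_i(1+ay_i)\cdot
\prod_i\frac{(pqy_i^2;p^2)_\infty}{(y_i^2;p^2)_\infty}
\prod_{i<j}\frac{(qy_iy_j;p)_\infty}{(y_iy_j;p)_\infty}
=\sum_\nu h_\nu(A;p,q)P_\nu(y;p,q).
\end{equation}
If $\lambda_1\leq n$, let $\lambda[k]$ be $\lambda$ with $2k$ additional rows of length $n$. The bounded boundary weight is
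\begin{equation}\label{eq:Omega}
\Omega_{n,\lambda}(A)=\lim_{k\to\infty}b_{\lambda[k]}(q,p)\,h_{\lambda[k]'}(A;p,q).
\end{equation}
The limit is taken in $\mathbb Q[A][[p,q]]$, and it exists by Lemma \ref{lem:vanishing}.

\begin{thm}\label{thm:mac}
Let $n\geq0$, let $x,A,C$ be finite alphabets, and let $z=(z_1,\dots,z_r)$ be their union. The series
\begin{equation}\label{eq:Zmac}
\cZ_n=\sum_{\mu\subseteq\lambda:\ \lambda_1\leq n}\Omega_{n,\lambda}(A)\,P_{\lambda/\mu}(x;q,p)\,t^{|\mu|/2}h_{\mu'}(C/\sqrt t;p,q)
\end{equation}
is symmetric in $(q,t)$, and it is symmetric in $z$. The series $(z_1\cdots z_r)^{-n/2}\cZ_n$ is also unchanged when two of the $z_i$ are inverted. If $p=0$, $A=(a,b)$ and $C=(c,d)$, then $\cZ_n=Z_n$.
\end{thm}

For empty $A$ and $C$ all the weights factor, and the theorem says that
\begin{equation}\label{eq:explicit}
\sum_{\substack{\mu\subseteq\lambda:\ \lambda_1\leq n\\ \lambda',\,\mu'\ \mathrm{even}}}\
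\prod_{j\geq0}\frac{(p^{2j+1};q)_{n-\lambda_{2j+1}}}{(qp^{2j};q)_{n-\lambda_{2j+1}}}\cdot
\frac{b^{\rm el}_\lambda(q,p)}{b^{\rm ol}_\mu(q,p)}\,t^{|\mu|/2}P_{\lambda/\mu}(x;q,p)
\end{equation}
is symmetric in $(q,t)$. Comparing the specializations $q=0$ and $t=0$ equates a free boundary Hall--Littlewood sum with a half-space Macdonald sum.

One might hope that Corollary \ref{cor:pos}(1) also extends to $\cZ_n$, perhaps after replacing $p$ by $-p$. This is false.

\begin{prop}\label{prop:sharp}
Let $r\geq6$ and $q=t=0$. For $j=0,2,6$, the coefficient of $\chi_{((3/2)^{r-j},(1/2)^j)}$ in $(z_1\cdots z_r)^{-3/2}\cZ_3$ is, respectively,
\[
(p;p^2)_\infty,\qquad-p\,(p;p^2)_\infty,\qquad p^7(p;p^2)_\infty .
\]
In particular, both signs occur for every real $p$ with $0<|p|<1$.
\end{prop}

\subsection{Further directions}
We obtain the $m_{\kappa,\nu}$ as multiplicities in a coordinate ring, and we have no combinatorial rule for them. The question in \cite{HW25} of a bijective proof is also not settled here. A basis of $W_n$ adapted to the terms of \eqref{eq:Z} might help with both problems.

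\subsection{Organization}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:integral} we write $\cZ_n$ as an integral over the orthogonal group, and deduce Theorem \ref{thm:mac} and Proposition \ref{prop:sharp}. In Section \ref{sec:comm} we show that $Z_n$ is the Hilbert series of an algebra of covariants, and find generators and relations for this algebra. In Section \ref{sec:weyl} we identify it with $W_n$ and prove Theorem \ref{thm:main} and Corollary \ref{cor:pos}. The case $n=0$ is trivial, so we assume $n\geq1$ from now on.

\section{Preliminaries}\label{sec:prelim}

\subsection{Macdonald polynomials}
Our conventions are those of \cite[Chapter VI]{Mac}. We expand all coefficients as power series in $p$ and $q$, and we recall that $b_{\lambda'}(p,q)=1/b_\lambda(q,p)$. Let $y=(y_1,\dots,y_n)$. If $\lambda_1\leq n$, then
\begin{equation}\label{eq:shift}
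P_{\lambda[k]'}(y;p,q)=(y_1\cdots y_n)^{2k}P_{\lambda'}(y;p,q).
\end{equation}
Applying the Macdonald automorphism in $x$ to the skew Cauchy identity \cite[VI.7]{Mac} gives
\begin{equation}\label{eq:pieri}
P_{\mu'}(y;p,q)\prod_{i,j}(1+x_jy_i)=\sum_{\lambda:\ \lambda_1\leq n}P_{\lambda/\mu}(x;q,p)P_{\lambda'}(y;p,q).
\end{equation}

For a symmetric Laurent polynomial $f(y)$, we write $\int_{U(n)}f$ and $\int_{O(n)}f$ for its mean at the eigenvalues of a Haar distributed matrix. Series are integrated term by term. Put
\[
\Delta(y)=\prod_{i,j=1}^n\frac{(py_i/y_j;p)_\infty}{(qy_i/y_j;p)_\infty},\qquad
\mathcal N_\nu=\prod_{i=1}^n\frac{(p^{\nu_i+1}q^{n-i};p)_\infty}{(p^{\nu_i}q^{n-i+1};p)_\infty}.
\]
Macdonald's orthogonality relation and norm formula \cite[VI.9]{Mac} state that, for partitions $\nu,\rho$ of length at most $n$,
\begin{equation}\label{eq:orth}
\int_{U(n)}P_\nu(y;p,q)P_\rho(y^{-1};p,q)\Delta(y)=\delta_{\nu\rho}\,\frac{\mathcal N_\nu}{b_\nu(p,q)}.
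\end{equation}

\subsection{Boundary weights}
Two cases of \eqref{eq:hdef} are known Littlewood identities. By Warnaar \cite[Theorem 1.1]{War}, $h_\nu((a,b);0,q)=h_\nu(a,b;q)$. By Macdonald \cite[VI.7, Example 4]{Mac}, $h_{\mu'}(\varnothing;p,q)$ equals $1/b_\mu^{\rm ol}(q,p)$ if $\mu'$ is even, and vanishes otherwise.

\begin{lem}\label{lem:special}
The sum \eqref{eq:Zmac} reduces to \eqref{eq:Z} when $p=0$, $A=(a,b)$ and $C=(c,d)$. It reduces to \eqref{eq:explicit} when $A=C=\varnothing$.
\end{lem}

\begin{proof}
For $k\geq1$, the partition $\lambda[k]'$ has $n-\lambda_1$ parts equal to $2k$, has $\lambda_i-\lambda_{i+1}$ parts equal to $2k+i$, and has no other parts. Hence
\[
h_{\lambda[k]'}(a,b;q)=h_{n-\lambda_1}(ab;q)h_{\lambda'}(a,b;q),\qquad
b_{\lambda[k]}(q,0)^{-1}=(q;q)_{n-\lambda_1}\prod_{i\geq1}(q;q)_{\lambda_i-\lambda_{i+1}}.
\]
This proves the first claim.

For the second, $\Omega_{n,\lambda}(\varnothing)$ vanishes unless $\lambda'$ is even, and then it equals $\lim_kb^{\rm el}_{\lambda[k]}(q,p)$. The boxes of $\lambda$ contribute $b^{\rm el}_\lambda(q,p)$. The new boxes in column $i$ have arm length $n-i$ and leg lengths $\lambda_i',\dots,\lambda'_i+2k-1$. In the limit they contribute $(1-q^{n-i}p^{2j+1})/(1-q^{n-i+1}p^{2j})$ for each $j$ with $2j\geq\lambda_i'$, that is, with $i>\lambda_{2j+1}$. Taking the product over $i$ gives \eqref{eq:explicit}.
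\end{proof}

\subsection{The orthogonal group}
Let $O_n$ be the complex orthogonal group and $V=\C^n$. We need three classical facts.

First, for $\nu$ of length at most $n$, the integral $\int_{O(n)}s_\nu$ is $1$ if $\nu$ is even and $0$ otherwise. Since $\sum_{\nu\ \mathrm{even}}s_\nu(y)=\prod_{i\leq j}(1-y_iy_j)^{-1}$, and since $(y_1\cdots y_n)^2=1$ on $O(n)$, it follows that
\begin{equation}\label{eq:OU}
\int_{O(n)}f=\int_{U(n)}\frac{(y_1\cdots y_n)^{2k}f(y)}{\prod_{i\leq j}(1-y_i^{-1}y_j^{-1})}
\end{equation}
whenever $(y_1\cdots y_n)^{2k}f$ is a symmetric polynomial. The integrand on the right is expanded in powers of $y^{-1}$.

Second, a perfect matching $\gamma$ of a finite set $B$ defines an invariant tensor in $V^{\otimes B}$, by placing the invariant form on each matched pair. We denote this tensor by $\gamma$ as well. The fundamental theorems of invariant theory take the following form, see \cite[Section 3]{LZ}.

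\begin{thm}\label{thm:FT}
The matchings span $(V^{\otimes B})^{O_n}$. The linear relations among them are spanned by the sums
\begin{equation}\label{eq:det}
\sum_{\sigma\in S_{n+1}}\sgn(\sigma)\,\gamma_\sigma,\qquad
\gamma_\sigma=\gamma_0\cup\bigl\{\{\mathsf a_i,\mathsf b_{\sigma(i)}\}:1\leq i\leq n+1\bigr\},
\end{equation}
where $\mathsf a_1,\dots,\mathsf a_{n+1},\mathsf b_1,\dots,\mathsf b_{n+1}$ are distinct elements of $B$, and $\gamma_0$ is a matching of the remaining elements.
\end{thm}

Third, $\Lambda=\Lambda(V\otimes\C^r)$ is the spin module of $\mathfrak{so}(V\otimes\C^{2r})$, and it carries commuting actions of $O_n$ and $\mathfrak{so}_{2r}$. Skew Howe duality \cite{Howe} states that
\begin{equation}\label{eq:howe}
\Lambda\cong\bigoplus_\rho V_\rho\otimes L(\nu(\rho)),\qquad
\nu(\rho)=\left(\tfrac n2-\rho'_r,\dots,\tfrac n2-\rho_1'\right).
\end{equation}
The sum is over partitions with $\rho_1\leq r$ and $\rho_1'+\rho_2'\leq n$, and $V_\rho$ is the irreducible $O_n$-module labelled by $\rho$. The character of the left side is $\prod_jz_j^{-n/2}\prod_{i,j}(1+z_jy_i)$.

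\section{An integral over the orthogonal group}\label{sec:integral}

The main result of this section is the following formula. We use the abbreviations
\[
\Pi_+(s)=\prod_{1\leq i\leq j\leq n}(sy_iy_j;p^2)_\infty,\qquad
\Pi_-(s)=\prod_{1\leq i<j\leq n}(sy_iy_j;p^2)_\infty .
\]

\begin{thm}\label{thm:integral}
In the notation of Theorem \ref{thm:mac},
\begin{equation}\label{eq:integral}
\cZ_n=\int_{O(n)}
\frac{\Pi_+(p)\,\Pi_+(pqt)}{\Pi_+(q)\,\Pi_+(t)}\cdot
\frac{\Pi_-(p^2)\,\Pi_-(qt)}{\Pi_-(pq)\,\Pi_-(pt)}
\prod_{i=1}^n\prod_{j=1}^r(1+z_jy_i).
\end{equation}
In particular, with $z=(x,a,b,c,d)$,
\begin{equation}\label{eq:integral0}
Z_n=\int_{O(n)}\frac{\prod_{i<j}(1-qty_iy_j)}{\prod_{i\leq j}(1-qy_iy_j)(1-ty_iy_j)}\prod_{i=1}^n\prod_{j=1}^r(1+z_jy_i).
\end{equation}
\end{thm}

\begin{rmk}
The two components of $O(n)$ correspond to the two terms in the contour integral formulas of \cite[Theorem 4.1]{HW25}. As there, we start from orthogonality in $n$ variables. Formula \eqref{eq:OU} then takes the place of the residue analysis.
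\end{rmk}

\subsection{The bounded boundary weight}
For $A=\varnothing$, the next lemma is the orthogonal vanishing integral of \cite{RV}. For $p=0$ and $|A|=2$, the integrals over the separate components of $O(n)$ are evaluated in \cite[Theorem 5.1]{V}.

\begin{lem}\label{lem:vanishing}
If $\lambda_1\leq n$, then the limit \eqref{eq:Omega} exists, and
\[
\Omega_{n,\lambda}(A)=\int_{O(n)}P_{\lambda'}(y;p,q)\,\frac{\Pi_+(p)\Pi_-(p^2)}{\Pi_+(q)\Pi_-(pq)}\prod_{a\in A}\prod_{i=1}^n(1+ay_i).
\]
\end{lem}

\begin{proof}
Using $(s;p)_\infty=(s;p^2)_\infty(ps;p^2)_\infty$, we can write
\begin{equation}\label{eq:LA}
L_A(y)=\frac{\Pi_+(pq)\Pi_-(q)}{\Pi_+(1)\Pi_-(p)}\prod_{a,i}(1+ay_i).
\end{equation}
Let $L_A^\circ(y)=L_A(y)\prod_{i\leq j}(1-y_iy_j)$. This is \eqref{eq:LA} with $\Pi_+(1)$ replaced by $\Pi_+(p^2)$, so it is a power series in $p,q$ whose coefficients are polynomials in $y$ and $A$. Therefore each coefficient of
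\[
f(y)=P_{\lambda'}(y;p,q)\,\Delta(y)\,L^\circ_A(y^{-1})
\]
is a symmetric Laurent polynomial in $y$, to which \eqref{eq:OU} applies for all large $k$. By \eqref{eq:shift}, \eqref{eq:hdef} and \eqref{eq:orth},
\begin{align*}
\int_{O(n)}f&=\lim_{k\to\infty}\int_{U(n)}P_{\lambda[k]'}(y;p,q)\,\Delta(y)\,L_A(y^{-1})\\
&=\lim_{k\to\infty}b_{\lambda[k]}(q,p)\,h_{\lambda[k]'}(A;p,q)\,\mathcal N_{\lambda[k]'}.
\end{align*}
All $n$ parts of $\lambda[k]'$ are at least $2k$, so $\mathcal N_{\lambda[k]'}\equiv1$ modulo $p^{2k}$. Hence the limit \eqref{eq:Omega} exists and equals $\int_{O(n)}f$.

The multiset of eigenvalues of an orthogonal matrix is closed under inversion. On $O(n)$ we therefore have $L_A^\circ(y^{-1})=L_A^\circ(y)$, and we may replace $y_i/y_j$ by $y_iy_j$ in $\Delta$. This gives
\[
\Delta(y)=\frac{\Pi_+(p)\Pi_+(p^2)\Pi_-(p)\Pi_-(p^2)}{\Pi_+(q)\Pi_+(pq)\Pi_-(q)\Pi_-(pq)}.
\]
Multiplying by $P_{\lambda'}(y;p,q)L_A^\circ(y)$ gives the stated integrand.
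\end{proof}

\subsection{Proof of Theorems \ref{thm:integral} and \ref{thm:mac}}
By \eqref{eq:pieri}, \eqref{eq:hdef} and \eqref{eq:LA},
\begin{align*}
&\sum_{\mu\subseteq\lambda:\ \lambda_1\leq n}P_{\lambda'}(y;p,q)\,P_{\lambda/\mu}(x;q,p)\,t^{|\mu|/2}h_{\mu'}(C/\sqrt t;p,q)\\
&\qquad=L_{C/\sqrt t}(\sqrt t\,y)\prod_{i,j}(1+x_jy_i)
=\frac{\Pi_+(pqt)\Pi_-(qt)}{\Pi_+(t)\Pi_-(pt)}\prod_{c\in C}\prod_i(1+cy_i)\prod_{i,j}(1+x_jy_i).
\end{align*}
The term $(\lambda,\mu)$ is homogeneous of degree $|\lambda|$ in $(x,C,\sqrt t)$, so the sum converges formally. Substituting Lemma \ref{lem:vanishing} into \eqref{eq:Zmac} and summing under the integral proves \eqref{eq:integral}. Formula \eqref{eq:integral0} follows from Lemma \ref{lem:special}.

The integrand in \eqref{eq:integral} is symmetric in $(q,t)$ and in $z$. For $g\in O(n)$, inverting $z_j$ multiplies $z_j^{-n/2}\det(1+z_jg)$ by $\det g=\pm1$, so two inversions have no effect. Together with Lemma \ref{lem:special}, this proves Theorem \ref{thm:mac}. \qed

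\subsection{Proof of Proposition \ref{prop:sharp}}
The eigenvalues of an element of $O(3)$ are $\pm(\zeta,1,\zeta^{-1})$. At $q=t=0$, the factor in \eqref{eq:integral} that does not involve $z$ is
\begin{align*}
\Pi_+(p)\Pi_-(p^2)&=(p;p^2)_\infty\,(p,p\zeta,p/\zeta;p)_\infty\,(p\zeta^2,p/\zeta^2;p^2)_\infty\\
&=(p;p^2)_\infty\sum_{k\in\mathbb Z}p^{k(3k+1)/2}\,\frac{\zeta^{3k}-\zeta^{-3k-1}}{1-\zeta^{-1}},
\end{align*}
by the quintuple product identity. Up to sign, the fractions are distinct irreducible characters of $O(3)$. For $k=0,-1,2$ they are the characters of $V_\varnothing$, $V_{(2)}$ and $V_{(6)}$, with signs $+,-,+$. The claim now follows from \eqref{eq:howe} and the orthogonality of characters. \qed

\section{Commuting symmetric matrices}\label{sec:comm}

For the rest of the paper $p=0$ and $z=(x,a,b,c,d)$. The integral \eqref{eq:integral0} has the shape of the ADHM integrals for symplectic gauge groups \cite{NS}, with the framing removed. This suggests the following construction.

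Let $\cS$ be the polynomial ring in the entries of two generic symmetric $n\times n$ matrices $X$ and $Y$, and let $\cO$ be its quotient by the entries of $XY-YX$. The group $O_n$ acts on $\cO\otimes\Lambda$. It conjugates $X$ and $Y$, and it acts on each column $\theta_i=(\theta_{1i},\dots,\theta_{ni})^T$ as on a vector. Put
\[
M_n=(\cO\otimes\Lambda)^{O_n},
\]
and give the entries of $X$, $Y$ and $\theta_i$ the weights $q$, $t$ and $z_i$. In this section we prove the following statement, and we describe the relations in $M_n$.

\begin{prop}\label{prop:M}
We have $\Hilb M_n=Z_n$. Restriction to diagonal matrices is an isomorphism $M_n\to\cA_n$.
\end{prop}

\subsection{The commuting scheme}
The next lemma is due to Brennan, Pinto, and Vasconcelos \cite{BPV}. We include a proof for completeness.

\begin{lem}\label{lem:ci}
The $\binom n2$ entries of $XY-YX$ above the diagonal form a regular sequence. The ring $\cO$ is reduced, and the $O_n$-conjugates of pairs of diagonal matrices are dense in $\operatorname{Spec}\cO$.
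\end{lem}

\begin{proof}
Similar symmetric matrices are conjugate under $O_n$. Indeed, if $X$ and $gXg^{-1}$ are symmetric, then $g^Tg$ commutes with $X$. We may then replace $g$ by the orthogonal matrix $g(g^Tg)^{-1/2}$, where the square root is a polynomial in $g^Tg$. So the symmetric matrices with a given characteristic polynomial form finitely many orbits.

Let $D=\binom{n+1}2$ and fix a symmetric $X$. The map $[X,\cdot]$ from symmetric to skew matrices and the map $[X,\cdot]$ from skew to symmetric matrices are adjoint, up to sign, for the trace form. Hence both have rank equal to the dimension of the orbit of $X$. It follows that the commuting pairs with $X$ in a given orbit form a variety of dimension $D$. Thus the map $\operatorname{Spec}\cO\to\C^n$ given by the characteristic polynomial of $X$ has fibres of dimension $D$.

Every component of $\operatorname{Spec}\cO$ has dimension at least $2D-\binom n2=D+n$. It therefore has exactly this dimension, and it dominates $\C^n$. So the equations form a regular sequence, and the open set where $X$ has distinct eigenvalues is dense. On this set the pair $(X,Y)$ is conjugate to a diagonal pair. The map $Y\mapsto[X,Y]$ is onto the skew matrices there, so the scheme is smooth there. Finally, a generically reduced complete intersection is reduced.
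\end{proof}

\subsection{Generators and relations}
Let $R_+\subset R$ be the ideal $(u,v)$, and let $e_1,\dots,e_r$ be the standard basis of $R^r$. Let $\cP$ be the free commutative algebra on symbols
\[
\tau(f)\quad(f\in R_+),\qquad\qquad\xi(\omega)\quad(\omega\in\Lambda^2\C^r\otimes R),
\]
which are $\C$-linear in their arguments. We extend $\tau$ to $R$ by $\tau(1)=n$. Since $f(X,Y)$ is a symmetric matrix over $\cO$ for every $f\in R$, there is an algebra homomorphism
\[
\varphi:\cP\to M_n,\qquad\tau(f)\mapsto\tr f(X,Y),\qquad\xi(f\,e_i\wedge e_j)\mapsto\theta_i^Tf(X,Y)\theta_j .
\]
For $k,m\geq0$ with $k+m=n+1$, for $f\in R_+$, and for $\eta,\zeta\in R^r$, define
\begin{equation}\label{eq:Gamma}
\Gamma_{k,m}(f;\eta,\zeta)=[s^k]\ \xi\!\left(\frac{\eta\wedge\zeta}{1+sf}\right)^{m}\exp\tau\bigl(\log(1+sf)\bigr)\in\cP.
\end{equation}
Here the wedge product is $R$-bilinear, and $\xi$ and $\tau$ are applied to each coefficient of a series in $s$. Let $I$ be the ideal generated by the elements \eqref{eq:Gamma}.

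\begin{prop}\label{prop:relations}
The map $\varphi$ is surjective, and $\ker\varphi\subseteq I$.
\end{prop}

The proof follows Procesi's method \cite{Pro} of deriving trace identities from Theorem \ref{thm:FT}.

\subsubsection{Diagrams}
Fix a multihomogeneous component
\[
\mathcal F=S^{k_1}(S^2V)\otimes S^{k_2}(S^2V)\otimes\Lambda^{l_1}V\otimes\dots\otimes\Lambda^{l_r}V
\]
of $\cS\otimes\Lambda$. Take $k_1$ \emph{edges} labelled $u$, take $k_2$ edges labelled $v$, and take an ordered list of \emph{legs}, of which $l_i$ are labelled $e_i$. Each edge has two \emph{slots} and each leg has one. Let $B$ be the set of slots.

A basis tensor of $V^{\otimes B}$ assigns an index to each slot. Multiplying the corresponding entries of $X$, $Y$ and the $\theta_i$ defines an equivariant surjection $\ev:V^{\otimes B}\to\mathcal F$. Let $\Sigma$ be the group generated by the reversals of edges and the label-preserving permutations of edges and of legs. For $g\in\Sigma$, let $\varepsilon(g)$ be the sign of its action on the legs. Then $\ker\ev$ is the sum of the images of the operators $g-\varepsilon(g)$. Taking $O_n$-invariants is exact, so Theorem \ref{thm:FT} gives
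\begin{equation}\label{eq:Finv}
\mathcal F^{O_n}=\C\{\text{matchings of }B\}\big/\bigl\langle\,g\gamma-\varepsilon(g)\gamma,\ \text{the sums }\eqref{eq:det}\,\bigr\rangle .
\end{equation}

A matching $\gamma$ joins the edges and legs into cycles and into paths that end in two legs. Orient the paths and put them in some order. For each cycle or path, let $f$ be the product of its edge labels. Assign $\tau(f)$ to a cycle, and assign $\xi(f\,e_i\wedge e_j)$ to a path from a leg labelled $e_i$ to a leg labelled $e_j$. Let $\Phi(\gamma)\in\cP$ be the product of these factors, times the sign of the permutation that lists the legs path by path, with the initial leg first. This does not depend on the orientations or on the order. Directly from the definition,
\begin{equation}\label{eq:Phi}
\Phi(g\gamma)=\varepsilon(g)\Phi(\gamma),\qquad\qquad\varphi(\Phi(\gamma))=\ev(\gamma)\quad\text{in }M_n .
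\end{equation}
As $\mathcal F$ and $\gamma$ vary, the elements $\Phi(\gamma)$ span $\cP$.

\begin{lem}\label{lem:det}
The linear extension of $\Phi$ maps each sum \eqref{eq:det} into $I$.
\end{lem}

\begin{proof}
Join the edges and legs along $\gamma_0$ only. Each of the slots $\mathsf a_i,\mathsf b_i$ is then the end of a path, whose other end is another such slot or a leg. Suppose that a path joins $\mathsf a_i$ to $\mathsf a_j$. Replacing $\sigma$ by $\sigma\circ(i\,j)$ only reverses this segment of the diagram, so it preserves $\Phi(\gamma_\sigma)$. The sum then maps to zero. The same holds if a path joins two of the $\mathsf b_i$.

Otherwise, after renumbering, there is an $m$ with the following properties. For $i>m$, a path joins $\mathsf a_i$ to $\mathsf b_i$. We let $f_i\in R_+$ be the product of its labels. For $i\leq m$, the paths from $\mathsf a_i$ and from $\mathsf b_i$ end in legs. We let $\eta_i,\zeta_i\in R^r$ be the products of their labels, including the label of the leg. Put $k=n+1-m$.

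A permutation $\sigma\in S_{n+1}$ is equivalent to the following data:
\begin{itemize}
\item its first return map $\bar\sigma\in S_m$ to the set $\{1,\dots,m\}$;
\item for each $i\leq m$, the ordered list $L_i$ of the indices visited strictly between $i$ and $\bar\sigma(i)$;
\item the set $\mathcal C$ of its cycles that lie in $\{m+1,\dots,n+1\}$.
\end{itemize}
The lists may be empty, and the lists and cycles together partition $\{m+1,\dots,n+1\}$. Counting cycles shows that $\sgn(\sigma)\sgn(\bar\sigma)=(-1)^{k-|\mathcal C|}$. The sign in the definition of $\Phi(\gamma_\sigma)$ is a constant times $\sgn(\bar\sigma)$. Write $f_L=\prod_{i\in L}f_i$. Up to a sign, and up to a common factor coming from the components that contain no $\mathsf a_i$ or $\mathsf b_i$, the image of \eqref{eq:det} is
\begin{equation}\label{eq:multilinear}
\sum_{\bar\sigma\in S_m}\ \sum_{L_1,\dots,L_m,\mathcal C}(-1)^{k-|\mathcal C|}
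\prod_{c\in\mathcal C}\tau(f_c)\prod_{i=1}^m\xi\bigl(f_{L_i}\,\eta_i\wedge\zeta_{\bar\sigma(i)}\bigr).
\end{equation}

This expression is multilinear, and it is separately symmetric in the $f_i$, in the $\eta_i$ and in the $\zeta_i$. By polarization, it is enough to show that it lies in $I$ when $f_i=f$, $\eta_i=\eta$ and $\zeta_i=\zeta$ for all $i$. In that case a list of length $j$ has weight $(-1)^j\xi(f^j\eta\wedge\zeta)$, and a cycle of length $j$ has weight $(-1)^{j-1}\tau(f^j)$. Their exponential generating functions are $\xi(\eta\wedge\zeta/(1+sf))$ and $\tau(\log(1+sf))$. By the exponential formula, \eqref{eq:multilinear} equals $m!\,k!\,\Gamma_{k,m}(f;\eta,\zeta)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:relations}}
Let $J\subset\cS\otimes\Lambda$ be the ideal generated by the entries of $XY-YX$, so that $M_n=(\cS\otimes\Lambda)^{O_n}/J^{O_n}$. Surjectivity of $\varphi$ follows from \eqref{eq:Finv} and \eqref{eq:Phi}. By the same two formulas and Lemma \ref{lem:det}, there is a well-defined linear map
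\[
\bar\Phi:(\cS\otimes\Lambda)^{O_n}\to\cP/I,\qquad\ev(\gamma)\mapsto\Phi(\gamma).
\]

Each component of $J$ is the equivariant image of a tensor space as above, in which one distinguished edge is evaluated as $XY-YX$. By Theorem \ref{thm:FT}, $J^{O_n}$ is spanned by the images of matchings. Such an image is a difference $\ev(\gamma)-\ev(\gamma')$, where $\gamma$ and $\gamma'$ are obtained by replacing the distinguished edge with two consecutive edges, labelled $u,v$ in one case and $v,u$ in the other. Since $R$ is commutative, $\Phi(\gamma)=\Phi(\gamma')$. So $\bar\Phi$ descends to $M_n$.

By \eqref{eq:Phi}, the composite $\bar\Phi\circ\varphi$ is the projection $\cP\to\cP/I$. Hence $\ker\varphi\subseteq I$. \qed

\subsection{Proof of Proposition \ref{prop:M}}
The entries of $X$ span a copy of $S^2V$, and so do those of $Y$. The entries of $XY-YX$ span a copy of $\Lambda^2V$ of weight $qt$. By Lemma \ref{lem:ci}, the Koszul complex on the latter resolves $\cO$. Hence an element of $O(n)$ with eigenvalues $y$ has graded trace
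\[
\frac{\prod_{i<j}(1-qty_iy_j)}{\prod_{i\leq j}(1-qy_iy_j)(1-ty_iy_j)}
\]
on $\cO$. Its graded trace on $\Lambda$ is $\prod_{i,j}(1+z_jy_i)$. Averaging over $O(n)$ and comparing with \eqref{eq:integral0} gives $\Hilb M_n=Z_n$.

An element of $M_n$ is an equivariant map $\operatorname{Spec}\cO\to\Lambda$. By Lemma \ref{lem:ci}, it is determined by its values at $X=\operatorname{diag}(u_1,\dots,u_n)$ and $Y=\operatorname{diag}(v_1,\dots,v_n)$. The generators given by Proposition \ref{prop:relations} restrict to the elements \eqref{eq:powersums}, so the image is $\cA_n$. \qed

\section{The Weyl module}\label{sec:weyl}

In this section we let $\g\otimes R$ act on $M_n$, and we prove that the resulting module is $W_n$. The main step is to derive the relations \eqref{eq:Gamma} from \eqref{eq:weyl}.

\subsection{The action of the current algebra}
We realize $\g$ on the exterior algebra in $r$ generators $\vartheta_i$, with $\partial_i=\partial/\partial\vartheta_i$, as the span of
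\[
E_{ij}=\partial_j\partial_i,\qquad G_{ij}=\vartheta_i\partial_j-\tfrac12\delta_{ij},\qquad F_{ij}=\vartheta_i\vartheta_j .
\]
The $G_{ij}$ span $\mathfrak{gl}_r$. The $F_{ij}$ span an abelian subalgebra, which we identify with $\Lambda^2\C^r$ by $F_{ij}=e_i\wedge e_j$. We set $\epsilon_i(G_{jj})=-\delta_{ij}$. Then $\mathfrak n^+$ is spanned by the $E_{ij}$ and by the $G_{ij}$ with $i>j$. We may take $\mathsf f_i=G_{i,i+1}$ for $i<r$ and $\mathsf f_r=F_{r-1,r}$. The even part of the exterior algebra is $L(\varpi)$.

The matrices $\mathbf f=f(X,Y)$, for $f\in R$, are symmetric and commute with each other. Hence $g\otimes f\mapsto\mathbf f\otimes g$ is a Lie algebra homomorphism from $\g\otimes R$ to $\cO\otimes\mathfrak{so}(V\otimes\C^{2r})$. The spin representation then gives an action on $\cO\otimes\Lambda$:
\begin{equation}\label{eq:action}
\begin{gathered}
E_{ij}\otimes f\mapsto\sum_{\alpha,\beta}\mathbf f_{\alpha\beta}\,\partial_{\alpha j}\partial_{\beta i},\qquad
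F_{ij}\otimes f\mapsto\sum_{\alpha,\beta}\mathbf f_{\alpha\beta}\,\theta_{\alpha i}\theta_{\beta j},\\
G_{ij}\otimes f\mapsto\sum_{\alpha,\beta}\mathbf f_{\alpha\beta}\,\theta_{\alpha i}\partial_{\beta j}-\tfrac12\delta_{ij}\tr\mathbf f .
\end{gathered}
\end{equation}
These operators commute with $O_n$, so they preserve $M_n$. The vector $1\in M_n$ satisfies \eqref{eq:weyl}. For the last relation, note that there are only $n$ generators $\theta_{\alpha r}$. We obtain a homomorphism $\iota:W_n\to M_n$ with $\iota(w)=1$.

\begin{prop}\label{prop:iso}
The map $\iota$ is an isomorphism.
\end{prop}

\subsection{Relations in the Weyl module}
The annihilator of $w$ in $\g\otimes R$ is a Lie subalgebra. It contains $G_{ij}\otimes R$ for $i>j$, and it contains the $G_{i,i+1}$. So it contains $\mathfrak{sl}_r$, and therefore all of $\mathfrak{sl}_r\otimes R$. Put
\[
T(f)=-\frac2r\sum_iG_{ii}\otimes f .
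\]
This element is central in $\mathfrak{gl}_r\otimes R$, and $T(1)w=nw$. Define a linear map
\[
\pi:\cP\to W_n,\qquad
\xi(\omega_1)\cdots\xi(\omega_l)\,\tau(f_1)\cdots\tau(f_k)\mapsto\omega_1\cdots\omega_l\,T(f_1)\cdots T(f_k)\,w,
\]
where $\omega_i\in\Lambda^2\C^r\otimes R\subset\g\otimes R$. It is surjective by the Poincar\'e--Birkhoff--Witt theorem, and \eqref{eq:action} shows that $\iota\circ\pi=\varphi$. We write $K=\ker\pi$. We will use the $\mathfrak{sl}_2$-triple
\[
E=E_{r-1,r},\qquad H=-G_{r-1,r-1}-G_{rr},\qquad F=F_{r-1,r}.
\]

For an $r\times r$ matrix $g$ over $R$, let $D_g$ be the derivation of $\cP$ given by $D_g\tau(f)=0$ and $D_g\xi(\eta\wedge\zeta)=\xi(g\eta\wedge\zeta+\eta\wedge g\zeta)$.

\begin{lem}\label{lem:ideal}
The subspace $K$ is an ideal, and it is stable under every $D_g$.
\end{lem}

\begin{proof}
Since $\pi(\xi(\omega)P)=\omega\,\pi(P)$, the subspace $K$ is stable under multiplication by $\xi(\omega)$.

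Let $w'=T(f)w$. This vector has weight $n\varpi$, and it is killed by $\mathfrak{sl}_r\otimes R$ and by every $E_{ij}\otimes R$. The commutator $[F,T(f)]$ is a multiple of $F\otimes f$, which commutes with $F$. Hence $F^{n+2}w'=0$, and so
\[
0=EF^{n+2}w'=-(n+2)F^{n+1}w'.
\]
Thus $w'$ satisfies \eqref{eq:weyl}, and $w\mapsto w'$ extends to an endomorphism of $W_n$. This endomorphism sends $\pi(P)$ to $\pi(\tau(f)P)$. So $K$ is an ideal.

Finally, let $G(g)=\sum_{i,j}G_{ij}\otimes g_{ij}$. Then $G(g)+\frac12T(\tr g)$ lies in $\mathfrak{sl}_r\otimes R$. Commuting $G(g)$ to the right gives
\[
G(g)\,\pi(P)=\pi(D_gP)-\tfrac12\pi\bigl(\tau(\tr g)P\bigr).
\]
If $P\in K$, it follows that $D_gP\in K$.
\end{proof}

\begin{lem}\label{lem:garland}
We have $I\subseteq K$.
\end{lem}

\begin{proof}
Fix $f\in R_+$ and $k+m=n+1$. We first treat $\eta=e_{r-1}$ and $\zeta=e_r$, using a form of Garland's identity \cite{Gar}. In $U(\mathfrak{sl}_2\otimes R)[[s,s']]$ we have
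\[
\exp(sE\otimes f)\exp(s'F)=
\exp\Bigl(F\otimes\frac{s'}{1+ss'f}\Bigr)\exp\bigl(H\otimes\log(1+ss'f)\bigr)\exp\Bigl(E\otimes\frac{sf}{1+ss'f}\Bigr).
\]
By the Baker--Campbell--Hausdorff formula, it suffices to check this for $2\times2$ matrices, where both sides equal $\left(\begin{smallmatrix}1+ss'f&sf\\ s'&1\end{smallmatrix}\right)$.

Apply the identity to $w$ and take the coefficient of $s^k(s')^{n+1}$. The left side gives zero, because $F^{n+1}w=0$. On the right side the last factor fixes $w$. For each $f'\in R$ we may replace $H\otimes f'$ by $T(f')$, since the difference lies in $\mathfrak{sl}_r\otimes R$. So the right side gives $\pi(\Gamma_{k,m}(f;e_{r-1},e_r))/m!$, and this element vanishes. If $m=0$ we are done.

For $m\geq1$, define a linear map $\Theta:(R^r)^{\otimes2m}\to\cP$, with tensor products over $\C$, by
\[
\Theta(\eta_1\otimes\zeta_1\otimes\dots\otimes\eta_m\otimes\zeta_m)
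=[s^k]\ \prod_{i=1}^m\xi\!\left(\frac{\eta_i\wedge\zeta_i}{1+sf}\right)\exp\tau\bigl(\log(1+sf)\bigr).
\]
For a matrix $g$ over $R$, let $g_{(j)}$ denote its action on the $j$th tensor factor. Then $\Theta\circ\sum_jg_{(j)}=D_g\circ\Theta$. Applying Lemma \ref{lem:ideal} to the powers of $g$, we see that $\Theta^{-1}(K)$ is stable under $\sum_jg_{(j)}^l$ for every $l\geq1$. The operators $g_{(j)}$ commute, so by Newton's identities $\Theta^{-1}(K)$ is also stable under their product $g^{\otimes2m}$.

We have shown that $\Theta^{-1}(K)$ contains $(e_{r-1}\otimes e_r)^{\otimes m}$. Choose $g$ with $ge_{r-1}=\eta$ and $ge_r=\zeta$. Then $\Theta^{-1}(K)$ contains $(\eta\otimes\zeta)^{\otimes m}$, which means that $\Gamma_{k,m}(f;\eta,\zeta)\in K$. Since $K$ is an ideal, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
We have $\iota\circ\pi=\varphi$, and both $\pi$ and $\varphi$ are surjective. By Proposition \ref{prop:relations} and Lemma \ref{lem:garland}, $\ker\varphi\subseteq I\subseteq\ker\pi$. So $\iota$ is bijective.
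\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The isomorphism $\iota$ preserves bidegrees. By \eqref{eq:action}, an element of $M_n$ of degree $l_i$ in each column $\theta_i$ has weight $\sum_i(\frac n2-l_i)\epsilon_i$. Hence $(z_1\cdots z_r)^{n/2}\ch W_n=\Hilb M_n$. By Proposition \ref{prop:M}, this equals both $Z_n$ and $\Hilb\cA_n$.

The algebra $\cA_n$ lies in the subspace of $\C[u_1,v_1,\dots,u_n,v_n]\otimes\Lambda$ of elements that are even in each row $(\theta_{\alpha1},\dots,\theta_{\alpha r})$. This subspace is $(L(\varpi)\otimes R)^{\otimes n}$, and for diagonal $X$ and $Y$ the operators \eqref{eq:action} give the tensor product action on it. So the composite of the isomorphisms $W_n\to M_n\to\cA_n$ is the homomorphism in the statement. \qed

\subsection{Proof of Corollary \ref{cor:pos}}
Linear substitutions in $(u,v)$ preserve the relations \eqref{eq:weyl}. They therefore define an action of $GL_2$ on $W_n$, which commutes with $\g$. Each component of fixed total degree is finite-dimensional, by Proposition \ref{prop:iso}, and is a polynomial representation of $GL_2$. Decomposing it into irreducible modules for $GL_2$ and $\g$ gives (1).

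The algebra $\cA_n$ is a polynomial representation of $GL_2\times GL_r$, where the two factors act on the pairs $(u_\alpha,v_\alpha)$ and on the rows of $\theta$. Setting the variables with $\alpha=n+1$ to zero gives an equivariant surjection $\cA_{n+1}\to\cA_n$. Splitting each sum in \eqref{eq:powersums} into two parts gives an equivariant inclusion $\cA_{m+n}\subseteq\cA_m\otimes\cA_n$. This proves the positivity in (2). Unimodality follows because $s_\kappa(q,t)=\sum_{i=\kappa_2}^{\kappa_1}q^it^{|\kappa|-i}$.

Finally, $\cA_n$ contains the polynomial ring generated by $\sum_\alpha u_\alpha^k$ and $\sum_\alpha v_\alpha^k$ for $1\leq k\leq n$. The ambient algebra is a finitely generated module over this ring, and hence so is $\cA_n$. This gives (3). \qed

\begin{rmk}\label{rmk:mult}
By \eqref{eq:howe} and Proposition \ref{prop:M}, $m_{\kappa,\nu(\rho)}$ is the multiplicity of $S_\kappa(\C^2)\otimes V_\rho$ in $\cO$. In particular it does not depend on $r$, as long as $r\geq\rho_1$.

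For $n=2$, the matrices $X$ and $Y$ commute exactly when their traceless parts are linearly dependent. Thus
\[
\cO\cong\C[\tr X,\tr Y]\otimes\bigoplus_{j\geq0}S^j\C^2\otimes S^jV_{(2)},\qquad
S^jV_{(2)}\cong V_{(2j)}\oplus V_{(2j-4)}\oplus\cdots,
\]
which gives the formula in Example \ref{ex:n2}.
\end{rmk}

\end{document}
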